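\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{\textbf{Local Lotka-Volterra cross-diffusion systems\\ with demographic noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an individual-based model of competing species on the line, in which crowding increases mobility and births and deaths are fast. The population size tends to infinity while the interaction range tends to zero. We prove that the limit points solve the Shigesada-Kawasaki-Teramoto cross-diffusion system, with local diffusion and local competition, driven by square-root space-time white noise. In particular, this stochastic system has global martingale solutions. The initial data are arbitrary finite measures and no smallness is assumed. The result covers two species with mutual cross-diffusion of any strength, with or without self-diffusion. It also covers any number of species under a diagonal stability condition which does not require detailed balance. For triangular systems with self-diffusion we prove uniqueness in law, hence convergence of the whole sequence. Uniqueness for fully coupled systems remains open. White noise destroys the usual entropy estimate, and we replace it by a compensated compactness argument on pairs of individuals which uses no derivative of the densities.
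\end{abstract}

\section{Introduction}

Animals tend to leave crowded places, and this can separate competing species in space. Shigesada, Kawasaki and Teramoto \cite{SKT} described this effect by a parabolic system, now called the SKT system, in which the diffusion rate of each species is an affine function of all the densities. A real population is also subject to the randomness of its births and deaths. When many generations pass while it spreads through its habitat, this randomness remains visible at the macroscopic scale. The present work derives, from the behavior of individuals, the equation which contains both effects.

We start from the model of Fontbona and M\'el\'eard \cite{FM}. Individuals of $M$ types carry a mass $1/K$. They diffuse and die at rates which depend on the densities around them, measured by convolution with a kernel. It is shown in \cite{FM} that, for fixed kernels, the limit $K\to\infty$ is a nonlocal cross-diffusion system. That paper asks what happens when the interaction range becomes small, and whether local cross-diffusion can be justified in this way.

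Here the range $\eps=\eps_K$ tends to zero, and a term $K\gamma_i$ is added to both the birth and the death rate of type $i$. We show that the population process is tight and that its limit points solve
\begin{equation}\label{spde}
\begin{split}
\partial_t u_i={}&\partial_x^2\Big(\Big(d_i+\sum_{j=1}^M a_{ij}u_j\Big)u_i\Big)-\partial_x(b_iu_i)\\
&+\Big(r_i-\sum_{j=1}^M c_{ij}u_j\Big)u_i+\sqrt{2\gamma_iu_i}\;\dot W^i,\qquad i=1,\dots,M.
\end{split}
\end{equation}
The $\dot W^i$ are independent space-time white noises, and the functions $b_i,r_i,\gamma_i$ describe a heterogeneous environment. For kernels such as $\frac12e^{-|x|}$ we only need the number $K\eps$ of neighbors of an individual to diverge. The scaling of \cite{FM} is the case $\gamma_i=0$. We work on the line because, already without interaction, the limit (super-Brownian motion) has a density only in dimension one \cite{KS,Per}.

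Without demographic noise, the question of \cite{FM} has received several answers. The passage from the nonlocal to the local equations was carried out by Moussa \cite{Mou} for triangular systems, and by Dietert and Moussa \cite{DM} by means of an entropy. Chen, Daus, Holzinger and J\"ungel \cite{CDHJ} took both limits at once for small data, and Gaussian fluctuations in that setting are studied in \cite{Hub}. Lattice models were treated under a smallness condition in \cite{BMM,BBM}. For the deterministic system itself, global weak solutions are obtained from entropy estimates \cite{CJ,CDJ,CJW,DH}, and global regularity for two species was recently established in \cite{BGZ}.

With fast demography and a fixed range, the limits are interacting superprocesses \cite{MR,FoM,EKLRT}. Local equations with white noise have been considered for one species. Dareiotis, Gerencs\'er and Gess \cite{DGG} constructed solutions of the porous medium equation with such a noise and gave a formal particle derivation. Li, Xiong and Yang \cite{LXY} treated linear diffusion with a density-dependent branching rate. The global theory of stochastic SKT systems in \cite{BHJ} requires a noise regular enough to preserve an entropy estimate. We know of no earlier existence result for the fully coupled system \eqref{spde}.

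The main difficulty is to pass to the limit in the products $u_iu_j$. The It\^o correction to the entropy $\int u_i\log u_i$ is infinite. There is no smooth solution with which the particles could be compared. The monotonicity used for one species is also lost: for two species with mutual cross-diffusion and no self-diffusion, the map $u\mapsto((d_i+\sum_ja_{ij}u_j)u_i)_i$ is not monotone for any scalar product.

We apply It\^o's formula to localized $H^{-1}$ pairings of two subpopulations. This gives exact relations between the second and third moments of any small-scale oscillation. Jensen's inequality for the interaction kernel gives one more relation for each species. Together they force the oscillation to vanish (Proposition \ref{noosc}), and a related combination excludes concentration (Proposition \ref{noconc}).

Several ingredients have known origins. The a priori bound is a particle version of the duality estimate of \cite{PS,DLM}, used for random walks in \cite{BMM}. Comparing a pair functional at two scales is Varadhan's argument for scalar hydrodynamic limits \cite{Var}, and is a form of compensated compactness \cite{Tar}. Proposition \ref{ac} is an analogue of M\"uller's theorem on distributional Jacobians \cite{Mul}. The uniqueness proof combines Xiong's use of distribution functions \cite{Xio} with Dawson's change of measure \cite{Daw}.

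\medskip
The following notation is used throughout.
\begin{itemize}
\item $T>0$ is fixed and arbitrary. ${\cal M}$ is the set of finite nonnegative measures on $\RR$ with the weak topology, and $\la\mu,f\ra=\int f\,d\mu$.
\item ${\cal C}^k_b$ consists of the ${\cal C}^k$ functions which are bounded together with their derivatives, and ${\cal C}^k_c$ of those with compact support.
\item $L^2_{\rm loc}$ carries the topology of convergence in $L^2([0,T]\times[-B,B])$ for every $B$.
\item For a kernel $G$ we write $G_\eps(x)=\eps^{-1}G(x/\eps)$, and $\widehat G$ is its Fourier transform.
\item A function of $(t,x)$ is identified with the measure having it as a density.
\item Constants $C$ and $C_R$ never depend on $K$, and $o(1)$ refers to $K\to\infty$.
\end{itemize}

\section{The Individual-based Model}

\subsection{Assumptions}

For $v\in\RR_+^M$ set
$$a_i(v)=d_i+\sum_ja_{ij}v_j,\qquad c_i(v)=\sum_jc_{ij}v_j.$$
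Our standing hypotheses are the following.

\medskip\noindent$(\mathbf H)$:
\begin{itemize}
\item[i)] The constants $d_i,a_{ij},c_{ij}$ are nonnegative and $d_i+a_{ii}>0$. The functions $b_i$ are bounded and Lipschitz. The functions $r_i,\gamma_i$ are nonnegative, bounded and continuous.
\item[ii)] $G$ is an even Lipschitz probability density with $\widehat G\ge0$, and $xG(x)\to0$ as $|x|\to\infty$.
\item[iii)] $\eps=\eps_K\to0$, and one of the following holds:
\begin{itemize}
\item[(a)] $|G'|\le CG$ almost everywhere and $K\eps\to\infty$;
\item[(b)] all $d_i$ are positive and $K\eps^2\to\infty$.
\end{itemize}
\end{itemize}
The Laplace and Cauchy kernels are allowed in (a), and the Gaussian and tent kernels in (b). To identify the limit we also need one of two structural conditions.
\begin{itemize}
\item[$(\mathbf S_1)$] $M=2$ and $a_{12}a_{21}>0$.
\item[$(\mathbf S_2)$] Let $I=\{i:a_{ii}>0\}$. For $i\notin I$ we have $a_{ij}=0$ for all $j$. Moreover, there are $\pi_i>0$ such that $(\pi_ia_{ij}+\pi_ja_{ji})_{i,j\in I}$ is positive semidefinite.
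\end{itemize}

\subsection{The $M$-type population dynamics with fast demography}

The subpopulation of type $i$ is described by the measure $\nu^{i,K}_t=\frac1K\sum_n\delta_{X^{n,i}_t}$, the sum running over its living members. We usually omit the index $K$. The density of type $i$ perceived at $x$ is
$$v_i(t,x)=G_\eps*\nu^i_t(x).$$
An individual of type $i$ located at $x$
\begin{itemize}
\item moves according to $dX_t=b_i(X_t)\,dt+\sqrt{2a_i(v(t,X_t))}\,dB_t$, with its own Brownian motion $B$;
\item produces an offspring of type $i$ at $x$, at rate $K\gamma_i(x)+r_i(x)$;
\item dies at rate $K\gamma_i(x)+c_i(v(t,x))$.
\end{itemize}
Under $(\mathbf H)$ the positions solve, between two jumps, a stochastic differential equation with Lipschitz coefficients. For fixed $K$ the individual birth rate is bounded. The process is therefore defined for all times by the construction of \cite{FM}.

We set
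$$w^i_t=a_i(v(t,\cdot))\,\nu^i_t,\qquad\bar\nu=\sum_i\nu^i,\qquad\bar w=\sum_iw^i,$$
$${\cal L}^if=a_i(v)f''+b_if'+(r_i-c_i(v))f,\qquad\beta_i=2\gamma_i+\frac{r_i+c_i(v)}K.$$
For $f\in{\cal C}^2_b(\RR)$, It\^o's formula gives
\begin{equation}\label{ito}
\la\nu^i_t,f\ra=\la\nu^i_0,f\ra+\int_0^t\la\nu^i_s,{\cal L}^if\ra\,ds+M^{i,f,K}_t.
\end{equation}
The local martingales $M^{i,f,K}$ have jumps at most $\|f\|_\infty/K$ and are orthogonal for different types. Their brackets are
\begin{equation}\label{bracket}
\la M^{i,f,K}\ra_t=\int_0^t\Big(\frac2K\la w^i_s,(f')^2\ra+\la\nu^i_s,\beta_if^2\ra\Big)ds.
\end{equation}

We also need the formula for pairs. If $\Phi(t,x,y)$ is of class ${\cal C}^2_b$, then
\begin{equation}\label{pair}
\begin{split}
d\la\nu^i_t\otimes\nu^j_t,\Phi\ra={}&\la\nu^i_t\otimes\nu^j_t,(\partial_t+{\cal L}^i_x+{\cal L}^j_y)\Phi\ra\,dt+dM^\Phi_t\\
&+\1_{i=j}\int\Big(\frac2Ka_i(v)\,\partial^2_{xy}\Phi+\beta_i\Phi\Big)(t,x,x)\,\nu^i_t(dx)\,dt.
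\end{split}
\end{equation}
The second line comes from pairs formed by an individual and itself. Write
$$\Phi^\sharp(t,x)=\int\big(|\Phi(t,x,y)|+|\Phi(t,y,x)|\big)\,\bar\nu_t(dy).$$
A birth or a death at $x$ changes the left side of \eqref{pair} by at most $2\Phi^\sharp(t-,x)/K$, because $\bar\nu_{t-}$ has an atom of mass at least $1/K$ at $x$. Hence the local martingale $M^\Phi$ satisfies
\begin{equation}\label{pairbracket}
d\la M^\Phi\ra_t\le C\Big(\frac1K\big\la\bar w_t,(|\nabla_{x,y}\Phi|^\sharp)^2\big\ra+\sum_k\big\la\nu^k_t,\beta_k(\Phi^\sharp)^2\big\ra\Big)dt.
\end{equation}

\section{Large population approximation and stochastic cross-diffusion system}

\subsection{Existence and uniqueness of martingale solutions}

\begin{defi}\label{def}
A \emph{martingale solution} of \eqref{spde} is a continuous adapted ${\cal M}^M$-valued process $\xi$, on some filtered probability space, with the following two properties.
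\begin{itemize}
\item[i)] Almost surely $\xi^i_t(dx)\,dt=u_i(t,x)\,dx\,dt$, with $\int_0^T\!\int(u_i^2+a_{ii}u_i^3)\,dx\,dt<\infty$.
\item[ii)] For $f\in{\cal C}^2_c(\RR)$, the processes
$$M^{i,f}_t=\la\xi^i_t,f\ra-\la\xi^i_0,f\ra-\int_0^t\!\!\int\big(a_i(u)f''+b_if'+(r_i-c_i(u))f\big)u_i\,dx\,ds$$
are continuous local martingales, with
\begin{equation}\label{limbracket}
\la M^{i,f},M^{j,g}\ra_t=\1_{i=j}\int_0^t\la\xi^i_s,2\gamma_ifg\ra\,ds.
\end{equation}
\end{itemize}
\end{defi}

This is the usual martingale formulation of an equation with square-root white noise, see \cite{KS}. Our main result is the following.

\begin{theo}\label{main}
Assume $(\mathbf H)$ and either $(\mathbf S_1)$ or $(\mathbf S_2)$. Suppose that $\sup_K\EE\la\bar\nu^K_0,1\ra^3<\infty$ and that $\nu^K_0$ converges in law to a deterministic $\xi_0\in{\cal M}^M$. Then the laws of $(\nu^K,G_\eps*\nu^K)$ are relatively compact on
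$$\mathbb D([0,T],{\cal M}^M)\times(L^2_{\rm loc})^M.$$
Every limit point is the law of a pair $(\xi,u)$, where $\xi$ is a martingale solution of \eqref{spde} started from $\xi_0$ and $u$ is its density. In particular, \eqref{spde} has a martingale solution for every $\xi_0\in{\cal M}^M$ and every $T>0$.
\end{theo}

\begin{theo}\label{unique}
Assume $(\mathbf H)$. Suppose that $a_{ii}>0$ for all $i$, that $a_{ij}=0$ for $j>i$, and that the $\gamma_i$ are positive constants. Then the martingale solution started from $\xi_0$ is unique in law, and the whole sequence in Theorem \ref{main} converges.
\end{theo}

\begin{rem}\label{examples}
Neither theorem restricts the competition coefficients $c_{ij}\ge0$.

Condition $(\mathbf S_1)$ contains the two-species system without self-diffusion singled out in \cite{FM}. Condition $(\mathbf S_2)$ holds for the matrices of Theorem \ref{unique}, with $\pi_i=\eta^i$ and $\eta$ small. For $M=2$, the only case covered by neither condition is $a_{11}=a_{21}=0<a_{12}$, up to exchanging the species.

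For any $M$, condition $(\mathbf S_2)$ holds if $a_{ij}+a_{ji}=2$ for all $i,j$. This allows cyclic avoidance, for which the detailed balance condition $\pi_ia_{ij}=\pi_ja_{ji}$ fails.
\end{rem}

The proof of Theorem \ref{main} has four steps:
\begin{itemize}
\item[i)] bounds on the total mass and on cubic interaction terms;
\item[ii)] tightness, and a limiting equation whose quadratic terms are unknown measures;
\item[iii)] identities and inequalities satisfied by these measures;
\item[iv)] identification of these measures with the products $u_iu_j$.
\end{itemize}
The first two occupy the rest of this section, and the last two are carried out in Section \ref{local}. The assumptions of Theorem \ref{main} are in force until the end of that section, although $(\mathbf S_1)$ and $(\mathbf S_2)$ enter only in step iv). Theorem \ref{unique} is proved in Section \ref{uniq}.

\subsection{Total mass and duality estimate}

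Let $\bar r=\max_i\|r_i\|_\infty$, and for $R\ge1$ let $\tau_R=T\wedge\inf\{t:\la\bar\nu_t,1\ra\ge R\}$.

\begin{lem}\label{mass}
We have $\sup_{t\le T}\EE\la\bar\nu_t,1\ra^3\le C$ and $\PP(\sup_{t\le T}\la\bar\nu_t,1\ra\ge R)\le C/R$.
\end{lem}

\begin{proof}
Let $Z_t=\la\bar\nu_t,1\ra$. We have $(z+\frac1K)^3+(z-\frac1K)^3-2z^3=6z/K^2$, and competition only decreases $Z$. Hence the drift of $Z^3$ is at most $C(1+Z^3)$. Localization and Gronwall's lemma give the first bound. The second holds because $e^{-\bar rt}Z_t$ is a nonnegative supermartingale.
\end{proof}

We now introduce some auxiliary kernels. Let $\chi$ be a smooth even probability density, positive exactly on $(-\frac12,\frac12)$, and let $\rho=\chi*\chi$. For $\ell>0$ put
$$g^\ell(x)=\int_{|x|}^\infty(y-|x|)\rho_\ell(y)\,dy.$$
This function is supported in $[-\ell,\ell]$, and its second derivative is $\rho_\ell$ minus the Dirac mass at $0$. If $\kappa$ is a bounded continuous even probability density, then $k=\kappa*g^\ell$ belongs to ${\cal C}^2_b$ and
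\begin{equation}\label{k}
k''=\kappa*\rho_\ell-\kappa,\qquad0\le k\le\ell,\qquad|k'|\le\tfrac12.
\end{equation}

We also fix an intermediate scale $\delta=\delta_K$ with $K\delta\to\infty$. We require $\delta/\eps\to0$ in case (a) of $(\mathbf H)$, and $\delta/\eps^2\to0$ in case (b). In both cases, uniformly for $|x-y|\le\delta$ and as long as the total mass stays bounded,
\begin{equation}\label{flat}
|v_j(y)-v_j(x)|\le o(1)\,(1+v_j(x)),\qquad|a_i(v(y))-a_i(v(x))|\le o(1)\,a_i(v(x)).
\end{equation}
Each of the kernels $\kappa=G_\eps$ and $\kappa=\rho_\delta$ satisfies
\begin{equation}\label{dirac}
\|\kappa\|_\infty=o(K),\qquad\sup_{|x|>\eta}\kappa(x)+\int_{|x|>\eta}\kappa=o(1)\quad\text{for every }\eta>0.
\end{equation}
We only consider $K$ so large that both are bounded by $K$. Then $\beta_i\le C_R$ before $\tau_R$.

\begin{lem}\label{duality}
Let $\kappa$ be a continuous even probability density with $\|\kappa\|_\infty\le K$. Let $0<\theta\le T$, and let $S\le S'\le\tau_R$ be stopping times with $S'-S\le\theta$. Then
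$$\EE\int_S^{S'}\Big(\la\bar w_t,1\ra+\la\bar w_t,\kappa*\bar\nu_t\ra+\la\bar\nu_t,G_\eps*\bar\nu_t\ra\Big)dt\le C_R\,\theta^{1/4},$$
where $C_R$ does not depend on $\kappa$.
\end{lem}

\begin{proof}
Apply \eqref{pair} to $\Phi=k(x-y)$, with $k$ as in \eqref{k}, and sum over $i,j$. The functional $\la\bar\nu,k*\bar\nu\ra$ is nonnegative, and at most $\ell R^2$ before $\tau_R$. Its drift has the following parts:
\begin{itemize}
\item the diffusion terms, equal to $2\la\bar w,\kappa*\rho_\ell*\bar\nu\ra-2\la\bar w,\kappa*\bar\nu\ra$, where $\kappa*\rho_\ell*\bar\nu\le CR/\ell$;
\item the terms containing $b_i$ and $r_i$, which are at most $C_R(1+\ell)$;
\item the competition terms, which are nonpositive;
\item the diagonal terms, which are at most $2\la\bar w,1\ra+C_R\ell$ since $-k''(0)\le K$.
\end{itemize}
Therefore
\begin{equation}\label{dual1}
\EE\int_S^{S'}\la\bar w,\kappa*\bar\nu\ra\,dt\le C_R(\ell+\theta)+C_R\Big(1+\frac1\ell\Big)\EE\int_S^{S'}\la\bar w,1\ra\,dt.
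\end{equation}
Let $D=\EE\int_0^{\tau_R}\la\bar w,G_\eps*\bar\nu\ra\,dt$, which is finite for each $K$. Since $a_{ij}\la\nu^i,v_j^2\ra\le\la\bar w,G_\eps*\bar\nu\ra$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{dual2}
\EE\int_S^{S'}\la\bar w,1\ra\,dt\le C_R(\theta+\sqrt{\theta D}).
\end{equation}
Taking $\kappa=G_\eps$, $\ell=1$ and $[S,S']=[0,\tau_R]$, we get $D\le C_R(1+\sqrt D)$, so $D\le C_R$. Now \eqref{dual2}, and \eqref{dual1} with $\ell=\theta^{1/4}$, bound the first two terms of the statement.

For the third, $\widehat G\ge0$ gives $\la\bar\nu,G_\eps*\bar\nu\ra\le M\sum_i\la\nu^i,v_i\ra$. Since $d_i+a_{ii}>0$, we have $v_i\le1+Ca_i(v)v_i$. Hence $\la\bar\nu,G_\eps*\bar\nu\ra\le C(R+\la\bar w,G_\eps*\bar\nu\ra)$, which has just been estimated.
\end{proof}

\subsection{Tightness}

We keep track of the nonlinear terms through the following random measures on $[0,T]\times\RR$:
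$$q^{ij}_K=v_j\,\nu^i_t(dx)\,dt,\qquad m^{ijk}_K=v_jv_k\,\nu^i_t(dx)\,dt,\qquad n^i_K=(\rho_\delta*\nu^i_t)\,w^i_t(dx)\,dt.$$
The measure $m^{ijk}_K$ is considered only when $a_{ij}+a_{ik}>0$. In all formulas below, a term with a zero coefficient is omitted. We also set $\Lambda^K_t=\int_0^t\la\bar\nu_s,G_\eps*\bar\nu_s\ra\,ds$.

\begin{prop}\label{tight}
The processes $\nu^K$ and $\Lambda^K$ are tight, with continuous limit points. The total masses of $q^{ij}_K$, $m^{ijk}_K$ and $n^i_K$ are bounded in probability.
\end{prop}

\begin{proof}
By Lemma \ref{mass} we may stop all processes at $\tau_R$. The assertion on total masses is then Lemma \ref{duality}, with $\kappa=G_\eps$ and $\kappa=\rho_\delta$.

The same lemma, with \eqref{ito} and \eqref{bracket}, shows that the increments of $\Lambda^K$ and of $\la\nu^i,f\ra$, $f\in{\cal C}^2_b$, between stopping times at distance at most $\theta$ tend to zero in $L^1$ as $\theta\to0$, uniformly in $K$. These real processes are bounded in probability, so they are tight by Aldous' criterion \cite{Ald}. Their jumps are $O(1/K)$, so their limits are continuous.

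By \cite[Theorem II.4.1]{Per}, these properties pass to the measure-valued processes provided that $\sup_t\bar\nu_t(\{|x|>2B\})\to0$ in probability as $B\to\infty$, uniformly in $K$. Let $\Psi:\RR\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\Psi^B=\Psi(\cdot/B)$ for $B\ge1$. By \eqref{ito}, the process
$$e^{-\bar rt}\la\bar\nu_t,\Psi^B\ra-\frac CB\int_0^t\la\bar w_s+\bar\nu_s,1\ra\,ds,$$
stopped at $\tau_R$, is a supermartingale. Optional stopping and Lemma \ref{duality} give
$$\PP\Big(\sup_{t\le\tau_R}\la\bar\nu_t,\Psi^B\ra>\eta\Big)\le\frac{C_R}\eta\Big(\EE\la\bar\nu_0,\Psi^B\ra+\frac1B\Big).$$
The right side tends to zero uniformly in $K$, because the initial measures converge in law and their masses are uniformly integrable.
\end{proof}

\subsection{A first equation for the limiting processes}\label{first}

Fix any subsequence. By Proposition \ref{tight} and Skorokhod's representation theorem, we may extract a further subsequence and assume that, almost surely,
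\begin{itemize}
\item $\nu^K\to\xi$ and $\Lambda^K\to\Lambda$ uniformly on $[0,T]$, with continuous limits;
\item $q^{ij}_K$, $m^{ijk}_K$, $n^i_K$ have bounded total masses and converge vaguely on $[0,T]\times\RR$ to finite measures $q^{ij}$, $m^{ijk}$, $n^i$.
\end{itemize}
The measures $w^i_t(dx)\,dt$ and $v_k\,w^i_t(dx)\,dt$ then converge respectively to
\begin{equation}\label{omega}
\omega_i=d_i\,\xi^i_t(dx)\,dt+\sum_ja_{ij}q^{ij},\qquad p^{ik}=d_iq^{ik}+\sum_ja_{ij}m^{ijk}.
\end{equation}

\begin{lem}\label{limeq}
Almost surely, $\xi^i_t(dx)\,dt$ has a density $u_i\in L^2([0,T]\times\RR)$, the functions $v_i$ converge weakly to $u_i$ in this space, and no $q^{ij}$ charges a set $\{t\}\times\RR$. For $f\in{\cal C}^2_c(\RR)$, the processes
\begin{equation}\label{defect}
\la\xi^i_t-\xi^i_0,f\ra-\int_0^t\la\xi^i_s,b_if'+r_if\ra\,ds-\int_{[0,t]\times\RR}\Big(f''\,d\omega_i-f\sum_jc_{ij}\,dq^{ij}\Big)
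\end{equation}
are continuous martingales with brackets \eqref{limbracket}.
\end{lem}

\begin{proof}
Since $0\le\widehat G\le1$, we have $\int v_i^2\,dx\le\la\nu^i,v_i\ra$. Thus $v_i$ is bounded in $L^2([0,T]\times\RR)$, and its limit in distributions is $\xi^i_t(dx)\,dt$. The statement on $q^{ij}$ follows from the continuity of $\Lambda$.

Consequently $M^{i,f,K}_t$ converges almost surely to \eqref{defect} for every $t$. Since $K\eps\to\infty$, the brackets \eqref{bracket} converge to \eqref{limbracket}. They are at most $C\int_0^T(1+\la\bar\nu_t,1\ra^2)\,dt$, hence bounded in $L^{3/2}(\PP)$ by Lemma \ref{mass}. As the jumps are bounded, the Burkholder-Rosenthal inequality shows that $M^{i,f,K}_T$ is bounded in $L^3(\PP)$. By uniform integrability, the martingale property of $M^{i,f,K}$ and of $M^{i,f,K}M^{j,g,K}-\la M^{i,f,K},M^{j,g,K}\ra$ passes to the limit, in the filtration generated by $\xi$ and by the restrictions of the $q^{ij}$ to $[0,t]\times\RR$.
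\end{proof}

\section{Convergence to local interaction}\label{local}

We keep the subsequence and the probability space of Section \ref{first}. Our aim is to prove that $q^{ij}=u_iu_j$.

\subsection{Convexity inequalities}

\begin{lem}\label{convex}
Almost surely $q^{ij}=q^{ji}$, and the following inequalities between measures hold for all real numbers $s$, $s_i$, $\lambda_i$:
\begin{gather}
\sum_{i,j}\lambda_i\lambda_j\,(q^{ij}-s_iu_j-s_ju_i+s_is_j)\ge0,\label{psd}\\
m^{ijj}-2s\,q^{ij}+s^2u_i\ge0\qquad\text{if }a_{ij}>0,\label{cs}\\
n^i-2s\,\omega_i+s^2a_i(u)\ge d_i(q^{ii}-2su_i+s^2)+\sum_{j:\,a_{ji}>0}a_{ij}(m^{jii}-2s\,q^{ij}+s^2u_j).\label{jensen}
\end{gather}
In particular, $q^{ij}$ is absolutely continuous when $a_{ij}>0$, and so is every $\omega_i$.
\end{lem}

\begin{proof}
Inequality \eqref{cs} is the limit of $(v_j-s)^2\nu^i\ge0$. Taking singular parts in it and letting $s\to\infty$ gives the last assertion.

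Let $\zeta$ be continuous with compact support in $[0,T]\times\RR$. Put $\tilde u_i=\chi_\delta*\nu^i$ and $y_i=\zeta(\tilde u_i-s_i)$. We have $G_\eps*\tilde u_j=\chi_\delta*v_j$. By \eqref{flat}, \eqref{dirac} and the uniform continuity of $\zeta$, it follows that
\begin{equation}\label{commut}
|G_\eps*y_j-\zeta(v_j-s_j)|\le o(1)\,(1+v_j)
\end{equation}
uniformly in $(t,x)$. By \eqref{flat} again,
$$\iint\zeta^2\tilde u_iv_j\,dx\,dt=\int\la\nu^i,\chi_\delta*(\zeta^2v_j)\ra\,dt=\la q^{ij}_K,\zeta^2\ra+o(1).$$
Hence
\begin{equation}\label{quadlim}
\iint y_i\,G_\eps*y_j\,dx\,dt\longrightarrow\la q^{ij}-s_iu_j-s_ju_i+s_is_j,\zeta^2\ra.
\end{equation}
The matrix on the left is symmetric and positive semidefinite. This proves $q^{ij}=q^{ji}$ and \eqref{psd}.

To prove \eqref{jensen}, take $s_i=s$. Since $G_\eps$ is an even probability density, the inequalities of Young and Jensen give
\begin{equation}\label{prejensen}
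\begin{split}
\int a_i(v)\,y_i^2\,dx&=d_i\int y_i^2\,dx+\sum_ja_{ij}\la\nu^j,G_\eps*(y_i^2)\ra\\
&\ge d_i\int y_i\,G_\eps*y_i\,dx+\sum_{j:\,a_{ji}>0}a_{ij}\la\nu^j,(G_\eps*y_i)^2\ra.
\end{split}
\end{equation}
We integrate in time. When $a_{ji}>0$, the integral $\int\la\nu^j,(1+v_i)^2\ra\,dt$ is bounded. So, by \eqref{commut} and \eqref{quadlim}, the last line converges to the right side of \eqref{jensen} tested against $\zeta^2$.

On the left side of \eqref{prejensen} we expand the square. By \eqref{flat} and $\chi_\delta*\chi_\delta=\rho_\delta$,
\begin{align*}
\int\zeta^2a_i(v)\tilde u_i^2\,dx&=\iiint(\zeta^2a_i(v))(x)\,\chi_\delta(x-x')\chi_\delta(x-x'')\,dx\,\nu^i(dx')\nu^i(dx'')\\
&\le\big\la w^i,(\zeta^2+o(1))\,\rho_\delta*\nu^i\big\ra.
\end{align*}
The time integral of this term therefore has upper limit at most $\la n^i,\zeta^2\ra$. The other two terms converge to $\la-2s\omega_i+s^2a_i(u),\zeta^2\ra$.
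\end{proof}

\subsection{Comparison of two scales}

In this subsection $\mu$ denotes either $p^{ij}+p^{ji}$, or $2n^i$ with the convention $j=i$. For $\ell>0$ put
$$X_\ell(\phi)=\la\mu,\phi\ra-\iint\phi\,(\omega_i\,\rho_\ell*u_j+\omega_j\,\rho_\ell*u_i)\,dx\,dt.$$
Let $\Omega_R$ be the event $\{\sup_t\sum_k\la\xi^k_t,1\ra<R\}$.

\begin{lem}\label{twoscale}
Let $0<\ell\le h\le1$. Let $\phi_1,\dots,\phi_J\in{\cal C}^2_c((0,T)\times\RR)$ have disjoint supports, and suppose that $|\phi_\alpha|$, $h|\partial_x\phi_\alpha|$, $h^2|\partial_x^2\phi_\alpha|$ and $h^2|\partial_t\phi_\alpha|$ are at most $1$. Then
$$\EE\Big(\1_{\Omega_R}\sum_{\alpha=1}^J|X_\ell(\phi_\alpha)|\Big)\le C_R\Big(\frac\ell h+\sqrt{J\ell^3}\Big),$$
where $C_R$ does not depend on $\ell$, $h$, $J$ or the test functions. In particular, for fixed $\phi\in{\cal C}^2_c((0,T)\times\RR)$, $X_\ell(\phi)\to0$ in probability as $\ell\to0$.
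\end{lem}

\begin{proof}
Take $\kappa=G_\eps$ if $\mu=p^{ij}+p^{ji}$, and $\kappa=\rho_\delta$ if $\mu=2n^i$. Let $k=\kappa*g^\ell$ and
$$X^K(\phi)=-\int_0^T\Big(\la w^i_t,\phi\,k''*\nu^j_t\ra+\la w^j_t,\phi\,k''*\nu^i_t\ra\Big)dt.$$
The functions $\kappa*\rho_\ell*\nu^j_t$ converge uniformly to $\rho_\ell*\xi^j_t$. So, by \eqref{k}, $X^K(\phi)\to X_\ell(\phi)$ almost surely. By Fatou's lemma it suffices to prove the bound, up to $o(1)$, for $X^K$ on the event $\{\sup_t\la\bar\nu_t,1\ra<R\}$. This is a statement on the law of $\nu^K$. We may therefore use \eqref{pair} and stop all integrals at $\tau_R$. Below, $\ell$, $h$ and $J$ are fixed while $K\to\infty$.

We have $\1_{[-2\ell,2\ell]}\le C\ell\rho_{4\ell}$. With \eqref{dirac} this gives, uniformly in $x$,
\begin{equation}\label{kbounds}
\frac{k(x)}{\ell^2}+\frac{|k'(x)|}\ell+\frac h\ell\Big(2\wedge\frac{|x|}h\Big)\kappa*\rho_\ell(x)\le C\rho_{4\ell}(x)+o(1).
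\end{equation}
Moreover, $\rho_{4\ell}*G_\eps\to\rho_{4\ell}$ uniformly, and $\la\bar\nu,\rho_{4\ell}*G_\eps*\bar\nu\ra\le\la\bar\nu,G_\eps*\bar\nu\ra$ because $\widehat G\ge0$. Lemma \ref{duality} thus yields
\begin{equation}\label{control}
\EE\int_0^{\tau_R}\la\bar w+\bar\nu,\rho_{4\ell}*\bar\nu\ra\,dt\le C_R+o(1).
\end{equation}

Apply \eqref{pair} to $\Phi_\alpha=\phi_\alpha(t,x)k(x-y)$, which vanishes at $t=0$ and $t=T$. We have
\begin{align*}
\partial_x^2\Phi_\alpha&=\phi_\alpha(t,x)k''+2\partial_x\phi_\alpha\,k'+\partial_x^2\phi_\alpha\,k,\\
\partial_y^2\Phi_\alpha&=\phi_\alpha(t,y)k''+(\phi_\alpha(t,x)-\phi_\alpha(t,y))k''.
\end{align*}
The first terms of these two lines produce $-X^K(\phi_\alpha)$. We estimate the expected absolute values of all other terms, summed over $\alpha$. As the supports are disjoint, the bounds assumed on $\phi_\alpha$ and its derivatives also hold for the sums of their absolute values. Hence $\sum_\alpha|\phi_\alpha(t,x)-\phi_\alpha(t,y)|\le2\wedge(|x-y|/h)$.

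\emph{Terms at scale $\ell$.} These are the terms containing $\partial_t\phi_\alpha$, the drifts, the growth rates, and the remaining diffusion terms with $k''$ replaced by $\kappa*\rho_\ell$. By \eqref{kbounds}, their integrand against $\nu^i\otimes\nu^j$ is at most
$$\big(1+a_i(v(x))+a_j(v(y))\big)\Big(C\frac\ell h\rho_{4\ell}(x-y)+o(1)\Big).$$
By \eqref{control} and Lemma \ref{duality}, they contribute at most $C_R\ell/h+o(1)$.

\emph{The remaining part of $k''$.} For every $\eta>0$, \eqref{dirac} gives
$$\Big(2\wedge\frac{|x-y|}h\Big)\kappa(x-y)\le\frac\eta h\kappa(x-y)+o(1).$$
By Lemma \ref{duality} this part contributes $C_R\eta/h+o(1)$, hence $o(1)$.

\emph{Competition.} Since $k\le\ell$, these terms are at most $CR\ell\la\bar\nu,G_\eps*\bar\nu\ra$. They contribute $C_R\ell$.

\emph{Diagonal terms.} They are at most $\frac CK(\|\kappa\|_\infty+\ell^{-1})\la\bar w,1\ra+C_R\ell$, and contribute $C_R\ell+o(1)$.

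\emph{Martingales.} We have $\sum_\alpha\Phi_\alpha^\sharp\le2k*\bar\nu\le2\ell R$ and $\sum_\alpha|\nabla_{x,y}\Phi_\alpha|\le C$. By \eqref{pairbracket}, \eqref{kbounds} and \eqref{control},
$$\sum_\alpha\EE\la M^{\Phi_\alpha}\ra_{\tau_R}\le C_R\,\ell\,\EE\int_0^{\tau_R}\la\bar\nu,k*\bar\nu\ra\,dt+o(1)\le C_R\ell^3+o(1).$$
The Cauchy-Schwarz inequality gives $\sum_\alpha\EE|M^{\Phi_\alpha}_{\tau_R}|\le C_R\sqrt{J\ell^3}+o(1)$.

Adding these contributions, and using $\ell\le\ell/h$, proves the lemma.
\end{proof}

Without self-diffusion we do not know that $\omega_i\,\rho_\ell*u_j$ converges in $L^1$ as $\ell\to0$. We can nevertheless identify the absolutely continuous part of $\mu$.

\begin{prop}\label{ac}
Almost surely, the density $\mu^{\rm ac}$ of the absolutely continuous part of $\mu$ equals $\omega_iu_j+\omega_ju_i$ almost everywhere.
\end{prop}

\begin{proof}
We use Lebesgue's differentiation theorem for parabolic rectangles, and Fubini's theorem. For almost every deterministic $z=(t_0,x_0)\in(0,T)\times\RR$, each measure $\lambda$ among $\mu$, $u_k$, $\omega_k$, $q^{kl}$ satisfies almost surely
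\begin{equation}\label{lebesgue}
h^{-3}\,\big|\lambda-\lambda^{\rm ac}(z)\,dx\,dt\big|\big(\{|t-t_0|\le h^2,\ |x-x_0|\le h\}\big)\longrightarrow0\qquad(h\to0).
\end{equation}
Fix such a point $z$.

Let $\psi\in{\cal C}^2_c(\RR)$ and $f=\psi_h(\cdot-x_0)$. We estimate the oscillation of $t\mapsto\la\xi^k_t,f\ra$ over $|t-t_0|\le h^2$ from \eqref{defect}. Since $\int f''=0$, we may replace $\omega_k$ there by $\omega_k-\omega_k(z)$. As $|f''|\le Ch^{-3}$, this term tends to zero by \eqref{lebesgue}. The drift and reaction terms are $O(h)$. The bracket of the martingale increases by $O(h)$, so its oscillation tends to zero in probability. On the other hand, the time average of $\la\xi^k_t,f\ra$ tends to $u_k(z)\int\psi$. Therefore
\begin{equation}\label{unif}
\sup_{|t-t_0|\le h^2}\Big|\la\xi^k_t,\psi_h(\cdot-x_0)\ra-u_k(z)\int\psi\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

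Fix $L\ge1$. The functions $\rho_{1/L}(\cdot-y)$, $|y|\le1$, are supported in $[-2,2]$ and form a compact set for the uniform norm. We apply \eqref{unif} to finite nets of this set, and to a smooth majorant of $\1_{[-2,2]}$ to control the approximation error. This gives
\begin{equation}\label{unif2}
\sup_{|t-t_0|\le h^2,\ |x-x_0|\le h}\big|\rho_{h/L}*\xi^k_t(x)-u_k(z)\big|\longrightarrow0\quad\text{in probability.}
\end{equation}

Now tile the plane by rectangles $Q$ of duration $h^2$ and width $h$, and keep those contained in $[0,T]\times[-B,B]$. There are at most $2BTh^{-3}$ of them. Fix a smooth function $\phi\ge0$, not identically zero, supported in $(0,1)^2$ and with ${\cal C}^2$ norm at most $1$. Let $\phi_Q$ be its rescaled copy in $Q$. Define $D_h=h^{-3}|X_{h/L}(\phi_Q)|$ on each $Q$, and $D_h=0$ elsewhere. Lemma \ref{twoscale} gives
$$\EE\Big(\1_{\Omega_R}\int D_h(z)\,dz\Big)\le\frac{C_{R,B}}L.$$
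By \eqref{lebesgue} and \eqref{unif2}, for almost every $z\in[0,T]\times[-B,B]$,
$$D_h(z)\longrightarrow\Big(\int\phi\Big)\,\big|\mu^{\rm ac}-\omega_iu_j-\omega_ju_i\big|(z)\quad\text{in probability.}$$
The limit does not depend on $L$. We apply Fatou's lemma, let $L\to\infty$, and then let $R,B\to\infty$.
\end{proof}

\subsection{Absence of oscillations}

\begin{prop}\label{noosc}
Almost surely, the absolutely continuous part of $q^{ij}$ is $u_iu_j$ for all $i,j$. Moreover, $u_iu_j^2\in L^1([0,T]\times\RR)$ whenever $a_{ij}>0$.
\end{prop}

\begin{proof}
In this proof each measure is replaced by the density of its absolutely continuous part. Outside a null set, the inequalities of Lemma \ref{convex} hold for all rational values of the parameters, hence for all real values. We work at a point where this is true and where the identities of Proposition \ref{ac} hold. Define the centered moments
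$$\Sigma_{ij}=q^{ij}-u_iu_j,\qquad\Gamma^i_{jk}=m^{ijk}-u_jq^{ik}-u_kq^{ij}+u_iu_ju_k=\Gamma^i_{kj}.$$
By \eqref{psd} with $s_i=u_i$, the matrix $\Sigma$ is positive semidefinite. It is therefore enough to prove that its diagonal vanishes.

We have three relations. First, \eqref{cs} at the point $u_j+s$ reads $\Gamma^i_{jj}-2s\Sigma_{ij}+s^2u_i\ge0$. Hence
\begin{equation}\label{R1}
\Gamma^i_{jj}\ge0\quad\text{and}\quad\Sigma_{ij}^2\le u_i\Gamma^i_{jj}\qquad\text{if }a_{ij}>0.
\end{equation}
Second, Proposition \ref{ac} gives $n^i=\omega_iu_i$, while $\omega_i=a_i(u)u_i+\sum_ja_{ij}\Sigma_{ij}$. So \eqref{jensen} with $s=u_i$ becomes
\begin{equation}\label{R2}
d_i\Sigma_{ii}+\sum_{j:\,a_{ji}>0}a_{ij}\Gamma^j_{ii}+u_i\sum_ja_{ij}\Sigma_{ij}\le0.
\end{equation}
Third, \eqref{omega} gives $p^{ik}-\omega_iu_k=a_i(u)\Sigma_{ik}+\sum_ja_{ij}\Gamma^i_{jk}$. So Proposition \ref{ac} yields
\begin{equation}\label{R3}
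(a_i(u)+a_k(u))\Sigma_{ik}+\sum_ja_{ij}\Gamma^i_{jk}+\sum_ja_{kj}\Gamma^k_{ji}=0.
\end{equation}

\emph{Assume $(\mathbf S_1)$.} For $i=k=1$, relation \eqref{R3} is
$$a_1(u)\Sigma_{11}+a_{11}\Gamma^1_{11}+a_{12}\Gamma^1_{12}=0.$$
Thus $\Gamma^1_{12}\le0$, and likewise $\Gamma^2_{12}\le0$. For $(i,k)=(1,2)$ it then gives
\begin{equation}\label{R4}
(a_1(u)+a_2(u))\Sigma_{12}+a_{12}\Gamma^1_{22}+a_{21}\Gamma^2_{11}=-a_{11}\Gamma^1_{12}-a_{22}\Gamma^2_{12}\ge0.
\end{equation}
Put $e_i=d_i+a_{ii}u_i$. Dropping the nonnegative term $a_{ii}\Gamma^i_{ii}$ from \eqref{R2}, we get
\begin{equation}\label{R5}
\Gamma^2_{11}\le-u_1\Sigma_{12}-\frac{e_1}{a_{12}}\Sigma_{11},\qquad\Gamma^1_{22}\le-u_2\Sigma_{12}-\frac{e_2}{a_{21}}\Sigma_{22}.
\end{equation}
We insert these bounds in \eqref{R4}. Since $a_1(u)=e_1+a_{12}u_2$ and $a_2(u)=e_2+a_{21}u_1$, the terms $a_{12}u_2\Sigma_{12}$ and $a_{21}u_1\Sigma_{12}$ cancel, and
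$$\frac{a_{21}}{a_{12}}e_1\Sigma_{11}+\frac{a_{12}}{a_{21}}e_2\Sigma_{22}\le(e_1+e_2)\Sigma_{12}.$$
But $\Sigma_{12}\le0$. This follows from \eqref{R5} if $u_1>0$, and from \eqref{R1} if $u_1=0$. Hence $e_i\Sigma_{ii}=0$ for $i=1,2$. If $e_i=0$, then $a_{ii}>0$ and $u_i=0$, so $\Sigma_{ii}=0$ by \eqref{R1}. In all cases $\Sigma=0$.

\emph{Assume $(\mathbf S_2)$.} If $i\notin I$, then $d_i>0$ and \eqref{R2} gives $\Sigma_{ii}=0$. If $i\in I$ and $u_i=0$, then $\Sigma_{ii}=0$ by \eqref{R1}. The corresponding rows and columns of $\Sigma$ vanish. Let $I'$ be the set of remaining indices. Multiplying \eqref{R2} by $\pi_i/u_i$ and summing over $I'$, we find
$$\sum_{i\in I'}\frac{\pi_ia_{ii}}{u_i}\Gamma^i_{ii}+\frac12\sum_{i,j\in I'}(\pi_ia_{ij}+\pi_ja_{ji})\Sigma_{ij}\le0.$$
The second sum is the trace of a product of two positive semidefinite matrices, so it is nonnegative. Hence $\Gamma^i_{ii}=0$ for $i\in I'$, and $\Sigma_{ii}=0$ by \eqref{R1}.

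Finally, once $\Sigma=0$, the inequality $\Gamma^i_{jj}\ge0$ reads $u_iu_j^2\le m^{ijj}$. This gives the integrability statement.
\end{proof}

\subsection{Absence of concentration}

The diffusion terms are now identified, since $\omega_i=a_i(u)u_i$. A singular part of some $q^{ij}$ could still create an additional death term in \eqref{defect}. We denote singular parts by a subscript $\rm s$.

\begin{prop}\label{noconc}
Almost surely $q^{ij}_{\rm s}=0$ for all $i,j$.
\end{prop}

\begin{proof}
By \eqref{psd} we have $2q^{ij}\le q^{ii}+q^{jj}$. In view of Lemma \ref{convex}, it suffices to treat $q^{ii}$ when $a_{ii}=0$, in which case $d_i>0$. By Lemma \ref{limeq} we may work in $(0,T)\times\RR$. Taking singular parts in \eqref{jensen} with $s=0$ gives
\begin{equation}\label{sing}
n^i_{\rm s}\ge d_iq^{ii}_{\rm s}+\sum_{j:\,a_{ji}>0}a_{ij}m^{jii}_{\rm s}.
\end{equation}
Write $U_i=\rho_\ell*u_i$.

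Under $(\mathbf S_2)$ we have $\omega_i=d_iu_i$, so $\omega_iU_i\to d_iu_i^2$ in $L^1$ as $\ell\to0$. By Lemma \ref{twoscale}, $n^i=d_iu_i^2$. Then \eqref{sing} gives $q^{ii}_{\rm s}=0$.

Under $(\mathbf S_1)$, let $\lambda=a_{21}/a_{12}$ and consider the signed measure
$$\Xi=\lambda n^1+\frac1\lambda n^2+\frac{a_{11}}{a_{12}}p^{11}+\frac{a_{22}}{a_{21}}p^{22}-p^{12}-p^{21}.$$
Since $q^{12}_{\rm s}=0$,
$$p^{12}_{\rm s}+p^{21}_{\rm s}=a_{11}m^{112}_{\rm s}+a_{12}m^{122}_{\rm s}+a_{21}m^{211}_{\rm s}+a_{22}m^{221}_{\rm s}.$$
We also have $p^{11}\ge a_{12}m^{112}$ and $p^{22}\ge a_{21}m^{221}$. With \eqref{sing}, this yields
\begin{equation}\label{Xilow}
\Xi_{\rm s}\ge\lambda d_1q^{11}_{\rm s}+\frac{d_2}\lambda q^{22}_{\rm s}.
\end{equation}

On the other hand, let $\phi\in{\cal C}^2_c((0,T)\times\RR)$ be nonnegative. By Lemma \ref{twoscale}, $\la\Xi,\phi\ra$ is the limit in probability of $\iint\phi\,\Theta_\ell$ as $\ell\to0$, where
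$$\Theta_\ell=(\lambda\omega_1-\omega_2)\Big(U_1-\frac{U_2}\lambda\Big)+\frac{a_{11}}{a_{12}}\omega_1U_1+\frac{a_{22}}{a_{21}}\omega_2U_2.$$
The product $u_1u_2$ cancels in the first factor: with $e_i=d_i+a_{ii}u_i$, we have $\lambda\omega_1-\omega_2=\lambda e_1u_1-e_2u_2$. Therefore
$$\Theta_\ell\le\lambda e_1u_1U_1+\frac1\lambda e_2u_2U_2+\frac{a_{11}}{a_{12}}\omega_1U_1+\frac{a_{22}}{a_{21}}\omega_2U_2.$$
The right side is a linear combination of $u_iU_i$, $a_{ii}u_i^2U_i$ and $a_{ii}u_1u_2U_i$. We know that $u_i\in L^2$. By Proposition \ref{noosc}, $u_i\in L^3$ if $a_{ii}>0$, and $u_1u_2\in L^{3/2}$ because $2(u_1u_2)^{3/2}\le u_1u_2^2+u_2u_1^2$. So the right side converges in $L^1$ as $\ell\to0$.

Letting $\phi$ range over a countable dense family, we conclude that $\Xi$ is almost surely bounded above by an integrable function. Thus $\Xi_{\rm s}\le0$, and \eqref{Xilow} finishes the proof.
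\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{noosc} and \ref{noconc}, $q^{ij}=u_iu_j$ and $a_{ii}u_i^3$ is integrable. Lemma \ref{limeq} then says that $\xi$ is a martingale solution.

For the strong convergence, take $y_i=\zeta\tilde u_i$ as in the proof of Lemma \ref{convex}. Since $0\le\widehat G\le1$, \eqref{quadlim} gives
$$\|G_\eps*y_i\|_{L^2}^2\le\iint y_i\,G_\eps*y_i\longrightarrow\|\zeta u_i\|_{L^2}^2.$$
By \eqref{commut} on the support of $\zeta$, it follows that $\limsup\|\zeta v_i\|_{L^2}\le\|\zeta u_i\|_{L^2}$. As $v_i\to u_i$ weakly, $v_i\to u_i$ in $L^2_{\rm loc}$ almost surely. The initial subsequence was arbitrary, so relative compactness follows.

Finally, every $\xi_0\in{\cal M}^M$ is a limit of deterministic point measures with atoms of mass $1/K$. This gives the existence statement.
\end{proof}

\section{Uniqueness}\label{uniq}

We now prove Theorem \ref{unique}. Let $\xi$ be a martingale solution. We use the predictable version $u_i(t,x)=\liminf_nn\,\xi^i_t((x,x+\frac1n))$ of its density. Since $u\in L^1\cap L^2$, Definition \ref{def} extends to $f\in{\cal C}^2_b$. The local martingales $M^{i,f}$ extend to orthogonal martingale measures $M^i(ds,dx)$ with intensities $2\gamma_iu_i\,dx\,ds$, see \cite{Wal}. For $N$ larger than the initial mass, let
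$$\sigma=T\wedge\inf\Big\{t:\sum_i\Big(\la\xi^i_t,1\ra+\int_0^t\!\!\int u_i^3\,dx\,ds\Big)\ge N\Big\}.$$
Since $\PP(\sigma=T)\to1$ as $N\to\infty$, it is enough to determine the law of $(\sigma,\xi_{\cdot\wedge\sigma})$.

\medskip\noindent\emph{Step 1: removal of the reaction terms.} Put $\vartheta_i=(r_i-c_i(u))/(2\gamma_i)$. The martingale $-\sum_i\int_0^{\cdot\wedge\sigma}\!\int\vartheta_i\,dM^i$ has a bounded bracket, by the choice of $\sigma$. Its stochastic exponential defines a probability $\QQ$ equivalent to $\PP$. By Girsanov's theorem, under $\QQ$ the process $\xi$ solves up to time $\sigma$ the martingale problem with $r_i=c_{ij}=0$. Let $\widehat M^i$ be the corresponding martingale measures.

The density $d\PP/d\QQ$ is the stochastic exponential of $\sum_i\int_0^\sigma\!\int\vartheta_i\,d\widehat M^i$. The integrands and the integrators are functionals of the stopped path. Hence the law of $(\sigma,\xi_{\cdot\wedge\sigma})$ under $\PP$ is determined by its law under $\QQ$. From now on we work under $\QQ$.

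\medskip\noindent\emph{Step 2: distribution functions.} Let $F_i(t,x)=\xi^i_t((-\infty,x])$. Enlarge the space by independent white noises $\widetilde W^i$ on $[0,T]\times\RR_+$. For $g\in L^2(\RR_+)$ define
\begin{align*}
W^i_t(g)={}&\frac1{\sqrt{2\gamma_i}}\int_0^{t\wedge\sigma}\!\!\int g(F_i(s,x))\,\widehat M^i(ds,dx)\\
&+\int_0^t\!\!\int g(z)\,\1_{\{s>\sigma\}\cup\{z>\la\xi^i_s,1\ra\}}\,\widetilde W^i(ds,dz).
\end{align*}
For almost every $s$ the function $F_i(s,\cdot)$ is continuous, so it maps $\xi^i_s$ to Lebesgue measure on $[0,\la\xi^i_s,1\ra]$. By L\'evy's theorem, the $W^i$ are independent white noises.

Let $\psi\in{\cal C}^1_c(\RR)$ and $f(y)=\int_y^\infty\psi$. For almost every $s$ we have $f(y)=\int\psi(x)\1_{F_i(s,y)\le F_i(s,x)}\,dx$ for $\xi^i_s$-almost every $y$. The martingale problem for $f$ thus reads, for $t\le\sigma$,
\begin{equation}\label{Feq}
\begin{split}
\int\big(F_i(t,x)-F_i(0,x)\big)\psi(x)\,dx={}&-\int_0^t\!\!\int\big(a_i(u)u_i\,\psi'+b_iu_i\,\psi\big)\,dx\,ds\\
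&+\sqrt{2\gamma_i}\int_0^t\!\!\int\Big(\int\psi(x)\1_{z\le F_i(s,x)}\,dx\Big)W^i(ds,dz).
\end{split}
\end{equation}

Consider a second solution $\xi'$ with the same initial value, and mark the corresponding objects with a prime. We use the coupling of Yamada and Watanabe \cite{YW,Kur}: draw $W=(W^i)_i$, and then draw the two stopped processes independently from their conditional laws given $W$. In the joint filtration the $W^i$ are still independent white noises, and \eqref{Feq} holds for both processes. It remains to show that $\xi=\xi'$ up to $\tau=\sigma\wedge\sigma'$, since this also implies $\sigma=\sigma'$.

\medskip\noindent\emph{Step 3: pathwise comparison.} We argue by induction on $i$. Suppose that $\xi^j=\xi'^j$ up to $\tau$ for all $j<i$. Put
$$Y=F_i-F_i',\qquad D=a_i(u)u_i-a_i(u')u_i'.$$
Then $\partial_xY=u_i-u_i'$. By the triangular structure, $D\,\partial_xY\ge0$ up to $\tau$.

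Let $H_n$ be the Yamada-Watanabe approximations of the absolute value. They are of class ${\cal C}^2$ and increase to $|y|$. They satisfy $H_n(0)=0$, $H_n\ge0$, $|H_n'|\le1$ and $0\le H_n''(y)\le2/(n|y|)$, and $H_n''$ is bounded. Let $\varphi(x)=e^{-|x|/B}$ with $B\ge1$.

By \eqref{Feq}, $Y^h=\rho_h*Y$ is a semimartingale at each $x$, with drift $\partial_x(\rho_h*D)-\rho_h*(b_i\partial_xY)$. By Jensen's inequality, the derivative of its bracket is
$$2\gamma_i\int\big(\rho_h*(\1_{z\le F_i}-\1_{z\le F_i'})\big)^2dz\le2\gamma_i\,\rho_h*|Y|.$$
We apply It\^o's formula to $H_n(Y^h)$, integrate against $\varphi$, integrate by parts in the term containing $D$, and take expectations. Then we let $h\to0$. This is justified because, up to $\tau$, $Y$ is bounded, and the norms of $\partial_xY$ in $L^1\cap L^3$ and of $D$ in $L^1\cap L^{3/2}$ are at most a constant $C_N$. We obtain
\begin{align*}
\EE\int\varphi\,H_n(Y_{t\wedge\tau})\,dx\le\EE\int_0^{t\wedge\tau}\!\!\int\Big(&-\varphi H_n''(Y)\,D\,\partial_xY-\partial_x\varphi\,H_n'(Y)\,D\\
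&+\partial_x(\varphi b_i)\,H_n(Y)+\gamma_i\varphi H_n''(Y)|Y|\Big)dx\,ds.
\end{align*}
The first term on the right is nonpositive. The second contributes at most $C_N/B$. The third integrand is at most $C\varphi|Y|$, with $C$ independent of $B$. The fourth term contributes at most $4\gamma_iBT/n$. Letting $n\to\infty$ and using Gronwall's lemma, we find
$$\EE\int e^{-|x|/B}\,|Y_{t\wedge\tau}(x)|\,dx\le\frac{C_Ne^{CT}}B.$$
Letting $B\to\infty$ gives $Y_{t\wedge\tau}=0$. By continuity in time, $\xi^i=\xi'^i$ up to $\tau$.

This completes the induction and proves uniqueness in law. Convergence of the whole sequence follows from Theorem \ref{main} and Remark \ref{examples}. \qed

\section{Concluding remarks}

We have obtained the SKT system with demographic noise from an individual-based model in a single limit, globally in time and for arbitrary initial measures. The coefficients of the limit are exactly the individual parameters. In particular, no renormalization of the quadratic terms is needed. The proof uses only the conservation form of the diffusion and the affine dependence of the rates on the densities, which is why it is insensitive to the roughness of the noise.

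Some questions remain open. We have not proved uniqueness in law when both cross-diffusion coefficients are positive, so in that case convergence holds along subsequences. The argument of Section \ref{uniq} fails there because $D\,\partial_xY$ has no sign. We have also assumed that all interactions use the same positive definite kernel, and we have left aside the triangular case $a_{11}=a_{21}=0<a_{12}$. Finally, for three or more species we do not know whether detailed balance, which suffices for the deterministic existence theory \cite{CDJ}, can replace $(\mathbf S_2)$.

\end{document}
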